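\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}

\title{Fractional diffusion for the Vlasov--Poisson--Fokker--Planck system with heavy tail equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
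We determine the macroscopic limit of the kinetic Fokker--Planck equation with equilibrium $(1+|v|^2)^{-\beta/2}$, $d<\beta<d+4$, when the particles interact through a self-consistent field, such as the Coulomb or Newton field in dimension $d\ge2$. The data may be large and need not be well prepared. For $\beta\ge d+2$ the limit is the fractional drift-diffusion-Poisson system. For $\beta<d+2$ the field creates no drift but changes the jumps. The limit is then governed by a nonlocal operator that depends nonlinearly on the field, which we construct as a Dirichlet-to-Neumann map at zero velocity. The convergence is strong and holds on the whole life span of the limit. This life span is infinite for repulsive forces when $\beta\ge d+2$, and for weak coupling in all cases.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Setting of the problem}
We study the limit $\eps\to0$ of the system
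\begin{equation}\label{VFP}
\left\{\begin{aligned}
&\eps^\alpha\pa_tf^\eps+\eps v\cdot\na_xf^\eps+\delta(\eps)E^\eps\cdot\na_vf^\eps=\na_v\cdot\big(F\na_v(f^\eps/F)\big),\\
&E^\eps=E_0+K*\rho^\eps,\qquad \rho^\eps=\int_{\RR^d}f^\eps\ud v,\qquad f^\eps|_{t=0}=f_0,
\end{aligned}\right.
\end{equation}
for $x,v\in\RR^d$. The equilibrium is the probability density $F=c_\beta(1+|v|^2)^{-\beta/2}$, and
$$a:=\beta-d\in(0,4),\qquad \alpha:=\frac{a+2}3 .$$
The field $E_0$ is external. With $\omega_d=|\mathbb S^{d-1}|$, the kernels $K=\pm x/(\omega_d|x|^d)$ give the repulsive and attractive Vlasov--Poisson--Fokker--Planck systems. The collision operator combines Brownian forcing with a friction that is weak at large velocities, as in models of laser cooling \cite{BAK}.

For a Gaussian equilibrium, the diffusion limit of this system is the drift-diffusion-Poisson system \cite{PS,Go,EM}. For heavy tails, the theory has so far concerned the linear equation without field. The limit is a heat equation when $a\ge4$, with a logarithmic correction of the time scale at $a=4$ \cite{NP,CNP}. When $0<a<4$ it is $\pa_t\rho+\kappa(-\Delta)^{\alpha/2}\rho=0$. This was proved by Lebeau and Puel \cite{LP} for $d=1$, by Fournier and Tardif \cite{FT} with probabilistic tools, by Bouin and Mouhot \cite{BM} with rates, and by Dechicha and Puel \cite{DP} through the construction of an eigenfunction. Dechicha \cite{De} treated non-symmetric equilibria. All these proofs rely on translation invariance in $x$. Nonlinear equations are named as a goal in \cite{DP,De}.

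Fractional limits with a given Lipschitz force are known for two collision operators that have a spectral gap: the linear Boltzmann operator \cite{AM} and the L\'evy--Fokker--Planck operator \cite{AC}. There the force produces a drift, which in the critical case of \cite{AM} is a nonlinear function of the local value of the field. A formal derivation of the fractional drift-diffusion-Poisson system along these lines is given in \cite{AJY}. We know of no fractional limit for \eqref{VFP} with a nonzero field, whether given or self-consistent.

Two difficulties appear. First, a constant field formally turns $F$ into $Fe^{\delta E\cdot v}$, which is not integrable. The mobility predicted by linear response is $\int v\otimes v\,F\ud v$, and it is infinite for $a\le2$. Second, the energy estimate in $L^2(F^{-1})$ only gives a growth rate of order $\delta^2\eps^{-\alpha}$. This tends to infinity for each of the scalings below, even if the field is known to be bounded.

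\subsection{Setting of the result}
\textbf{Notations.} We use the field strength
\begin{equation}\label{delta}
\delta(\eps)=\eps^{1/3}\ \ (a<2),\qquad \delta(\eps)=\frac{\eps^{1/3}}{|\ln\eps|}\ \ (a=2),\qquad \delta(\eps)=\eps^{(a-1)/3}\ \ (a>2),
\end{equation}
and the mobility $\mu=c_\beta\omega_d/(3d)$ if $a=2$, $\mu=1/(a-2)$ if $a>2$. We also set
$$k:=\min(1+a/2,\,2),\qquad \gamma:=(k+1)/3 .$$
Then $1<k<a+1$, $a+1-k\ge k-1$ and $\gamma<\alpha$. If $a<2$, then $k>a$ and $\gamma<1$. For $\gamma=1$, $C^\gamma$ means $W^{1,\infty}$.

The norm $\|\cdot\|_p$ is always that of $L^p(\RR^d_x)$. Fix $q\in(1,3d/2)$ and put $\|u\|_\cE=\|u\|_q+\|u\|_\infty$. Let $\cE$ be the space of uniformly continuous vector fields for which this norm is finite. Let $\Pi_j$ be the usual smooth cut-off to frequencies $|\xi|\le2^{j+1}$, and $D_j=\Pi_j-\Pi_{j-1}$. A function is \emph{$j$-localized} if its spectrum in $x$ lies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$.

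\medskip\noindent\textbf{Assumptions.} The field $E_0\in\cE$ is Lipschitz, and
\begin{gather}
K\in L^1+L^q,\qquad \|D_jK\|_1\le C2^{-j}\quad(j\ge1),\label{hypK}\\
f_0\ge0,\qquad \iint f_0\ud x\ud v=1,\qquad \|f_0\|:=\int\|f_0(\cdot,v)\|_\infty\ud v<\infty.\label{hypf}
\end{gather}
Thus $K=K_1+K_2$, with $K_1=K-\Pi_0K\in L^1$ and $K_2=\Pi_0K\in W^{1,q}\cap W^{1,\infty}$. The Coulomb and Newton kernels satisfy \eqref{hypK} for $d\ge2$, with $q>d/(d-1)$. So do the Yukawa kernel in every dimension and the Biot--Savart kernel in the plane.

\medskip\noindent\textbf{The extension problem.} Given $E\in\cE$, consider the diffusion
\begin{equation}\label{SDE0}
\mathrm dX=S\ud\tau,\qquad \mathrm dS=\Big(E(X)-\beta\frac S{|S|^2}\Big)\mathrm d\tau+\sqrt2\ud\mathsf B,
\end{equation}
started from $(x,s)$ and stopped at the time $\zeta$ when $S$ reaches $0$. For $\varphi\in C_b^\infty(\RR^d)$ put $\Phi^E(x,s)=\EE\,\varphi(X_\zeta)$. This function solves
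$$s\cdot\na_x\Phi+\Delta_s\Phi+\Big(E(x)-\beta\frac s{|s|^2}\Big)\cdot\na_s\Phi=0\quad(s\ne0),\qquad \Phi(x,0)=\varphi(x).$$
Writing $\overline\Phi(x,r)$ for the mean over the sphere $|s|=r$, we define
\begin{equation}\label{Lambda}
\Lambda_E\varphi(x):=c_\beta\omega_d(a+2)\lim_{r\to0}\frac{\overline{\Phi^E}(x,r)-\varphi(x)}{r^{a+2}} .
\end{equation}

\subsubsection*{Main results.}
\begin{theorem}[The macroscopic operator]\label{main1}\leavevmode
\begin{enumerate}
\item For $0<a<4$ and $E=0$, the limit \eqref{Lambda} exists uniformly in $x$, and $\Lambda_0=-\kappa(-\Delta)^{\alpha/2}$ with $\kappa>0$.
\item Let $a<2$ and $E\in\cE$. Then $\zeta<\infty$ almost surely and the limit \eqref{Lambda} exists uniformly in $x$. If $\|E\|_\cE,\|E'\|_\cE\le M$, then
\begin{equation}\label{Lip}
\|(\Lambda_E-\Lambda_{E'})\varphi\|_\infty\le C_M\|E-E'\|_\cE\|\varphi\|_{C^\gamma}.
\end{equation}
\item Let $a<2$ and $E\in C_c^\infty$ with $\dv E\not\equiv0$. Then $\theta\in\RR\mapsto\Lambda_{\theta E}$ is not affine.
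\end{enumerate}
\end{theorem}

The limit system is
\begin{equation}\label{limit}
\pa_t\rho=\mathcal A_E^*\rho,\quad E=E_0+K*\rho,\quad\rho(0)=\rho_0:=\int f_0\ud v,\qquad
\mathcal A_E:=\begin{cases}\Lambda_E,&a<2,\\ \Lambda_0+\mu E\cdot\na,&a\ge2.\end{cases}
\end{equation}
For $a\ge2$ it reads $\pa_t\rho+\kappa(-\Delta)^{\alpha/2}\rho+\mu\dv(\rho E)=0$. A \emph{solution} on $[0,T]$ is a narrowly continuous curve of probability measures such that $\rho\in L^1(0,T;L^\infty)$, $E\in C([0,T];\cE)$ and
\begin{equation}\label{weak}
\langle\rho(t)-\rho_0,\varphi\rangle=\int_0^t\langle\rho(t'),\mathcal A_{E(t')}\varphi\rangle\ud t'\qquad\text{for all }\varphi\in C_b^\infty .
\end{equation}

\begin{theorem}[Nonlinear fractional diffusion limit]\label{main2}
Let $d<\beta<d+4$, and assume \eqref{delta}--\eqref{hypf}.
\begin{enumerate}
\item System \eqref{limit} has a unique maximal solution, defined on $[0,T^*)$ with $T^*>0$. If $T^*<\infty$, then $\sup_{t<T^*}\|E(t)\|_\infty=\infty$.
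\item Let $T<T^*$. For small $\eps$, the solution of \eqref{VFP} exists on $[0,T]$, and
$$f^\eps\to\rho F\ \text{ in }L^1((0,T)\times\RR^{2d}),\qquad E^\eps\to E\ \text{ uniformly on }[0,T]\times\RR^d.$$
Moreover $\rho^\eps(t)\to\rho(t)$ narrowly, uniformly on $[0,T]$.
\item $T^*=\infty$ in each of the following cases:
\begin{enumerate}
\item $a\ge2$ and $\dv K\ge0$, which includes the repulsive Poisson coupling;
\item $K$ is bounded;
\item $K=\theta K^\circ$, with $K^\circ$ fixed and $|\theta|$ small enough in terms of $K^\circ$, $E_0$ and $\|\rho_0\|_\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Taking $K=E_0=0$ shows that $\kappa$ is the coefficient found in \cite{FT,BM,DP}. For $a<2$, inequality \eqref{Lip} with $\gamma<1$ rules out a drift term, while point 3 of Theorem \ref{main1} shows that the field does act. The form of the limit therefore changes at $\beta=d+2$.
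\end{remark}

\begin{remark}
We do not prove that $T^*=\infty$ for the repulsive Poisson coupling with large data when $a<2$, and we obtain no rate of convergence. The one-dimensional Coulomb kernel does not decay and is not covered.
\end{remark}

\subsubsection*{Ideas of the proof and outline of the paper.}
As in \cite{LP,DP}, the relevant velocities have size $\eps^{-1/3}$. A macroscopic jump is an excursion to such velocities \cite{BAK,FT}. When $a<2$ the field changes these excursions at leading order, so it cannot be treated as a small perturbation. It is small, however, at high spatial frequencies.

Section \ref{sec2} makes this precise: on each dyadic block, a weighted estimate for the field-free equation gains a power of the frequency. Low frequencies are controlled in Section \ref{sec3} by positivity, through bounds on the time a particle spends in a given region. Together these replace the energy estimate. Section \ref{sec4} proves Theorem \ref{main1}. Section \ref{sec5} derives uniform H\"older bounds, passes to the limit, and proves Theorem \ref{main2}.

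Several tools are borrowed. Formula \eqref{Lambda} is a kinetic analogue of the extension of Molchanov--Ostrovskii and Caffarelli--Silvestre \cite{MO,CS}. Lemma \ref{coupling} combines reflection coupling \cite{LR,Eb} with a subgeometric Lyapunov function as in \cite{DFG}. Lemma \ref{krylov} is an estimate of Krylov and Khasminskii type. The limit is identified with perturbed test functions \cite{PSV}, which Mellet \cite{Me} adapted to fractional limits.

\section{Estimates for the equation without field}\label{sec2}
Set
$$\la=\eps^{1/3},\qquad s=\la v,\qquad \tau=\la^{-a}t,\qquad \sigma=\delta/\la\le1,\qquad |s|_\la=(\la^2+|s|^2)^{1/2}.$$
In these variables \eqref{VFP} is the forward equation of the diffusion
\begin{equation}\label{SDE}
\mathrm dX=S\ud\tau,\qquad \mathrm dS=\big(b_\la(S)+\sigma E(\tau,X)\big)\mathrm d\tau+\sqrt2\ud\mathsf B,\qquad b_\la(s)=-\beta s/|s|_\la^2 .
\end{equation}
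For bounded measurable $E$, Girsanov's theorem gives a unique law $\PP^E$, with expectation $\EE^E$. We write $L_\la=\Delta_s+b_\la\cdot\na_s$, and $\vt_R$ for the first time at which $|S|\ge R$. We also allow $\la=0$, $\sigma=1$, which is \eqref{SDE0}. For $\la>0$ we put $\zeta=\infty$. We take $\la$ so small that $L_\la|s|^2\le-a$ for $|s|\ge1$. On radial functions,
$$L_\la Z=(nZ')'/n,\qquad n(r)=r^{d-1}(\la^2+r^2)^{-\beta/2}.$$
In particular $L_0|s|^{a+2}=0$ and $L_0|s|^2=-2a$. It\^o's formula will be applied to functions that are smooth in $x$ and have parabolic Sobolev regularity in $(\tau,s)$. This is allowed since the noise in $s$ is nondegenerate \cite{Kr}.

The weights are
$$w(s)=\min(|s|_\la,1)^k,\qquad W=\la^a+\sigma w .$$
With $\la=0$, the weight $W$ is only used for $a<2$. The choice \eqref{delta} gives
\begin{equation}\label{weights}
\sigma r^k\le r^a\quad(\la\le r\le1),\qquad \int_{\RR^d}W|s|_\la^{-\beta}\ud s\lesssim1 .
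\end{equation}
Implicit constants never depend on $\la$, $j$ or $p$.

\subsection{Local estimates and the Poisson equation}
The semigroup generated by $s\cdot\na_x+\Delta_s$ is
\begin{equation}\label{Kolm}
\Gamma_\tau u(x,s)=\int(4\pi\tau)^{-d/2}e^{-|s-s'|^2/4\tau}\,\big(e^{\tau^3\Delta_x/12}u\big)\big(x+\tfrac\tau2(s+s'),s'\big)\ud s' .
\end{equation}
Regard it as a kernel in $(s,s')$ whose values are operators on $L^p_x$. Each derivative in $s$ or $s'$ then costs a factor $\tau^{-1/2}$, as for the heat kernel. The usual interior estimate follows.

\begin{lemma}\label{interior}
Let $1\le p\le\infty$. Suppose that $(\pa_\tau+s\cdot\na_x+\Delta_s+b\cdot\na_s)u=-g$ for $\tau_0\le\tau<\tau_0+r^2$, $x\in\RR^d$ and $|s-s_0|<r$. Assume that $|b|\le C_0/r$ and that $\|\na_su\|_p$ is locally bounded. Then
$$r\|\na_su(\tau_0,\cdot,s_0)\|_p\le C(C_0,d)\sup\big(\|u\|_p+r^2\|g\|_p\big).$$
\end{lemma}
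\begin{proof}
Apply Duhamel's formula to $u$ times a cut-off in $(\tau,s)$. This gives the inequality with the extra term $r^2\sup|b|\,\|\na_su\|_p$ on the right. On cylinders of radius a small fraction of $r$, that term has a small coefficient. It is absorbed by taking the supremum of $\|\na_su\|_p$ times the parabolic distance to the boundary.
\end{proof}

\begin{lemma}[Coupling]\label{coupling}
Let $\la>0$ and $E=0$. Two velocity processes $S,S'$ started from $s,s'$ can be coupled so that they agree after a time $\vt_c$ and, for every stopping time $\vt\le\vt_c$,
$$\EE\Big[\vt^{\frac{k+1}2}+|S_\vt|_\la^{k+1}+|S'_\vt|_\la^{k+1}+\int_0^\vt\big(|S|_\la^{k-1}+|S'|_\la^{k-1}\big)\mathrm d\tau\Big]\lesssim|s|_\la^{k+1}+|s'|_\la^{k+1}.$$
\end{lemma}
\begin{proof}
By scaling we may take $\la=1$. Use the reflection coupling, with generator $\mathbf L$. Since $|b_1|\le\beta/2$, the function $\omega=1-e^{-\beta|s-s'|/2}$ satisfies $\mathbf L\omega\le-\frac{\beta^2}2e^{-\beta|s-s'|/2}$ off the diagonal. Since $k+1<a+2$, we have $L_1|s|_1^{k+1}\le C-c_0|s|_1^{k-1}$ for some $c_0>0$. Put $m=(k+1)/2>1$. For $C_1$ large, the function $H=|s|_1^{k+1}+|s'|_1^{k+1}+C_1\omega$ therefore satisfies
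$$\mathbf LH\le-2c_1H^{1-1/m},\qquad H^{1-1/m}\asymp|s|_1^{k-1}+|s'|_1^{k-1}.$$
The map $H\mapsto(H^{1/m}+c_1\tau/m)^m$ is concave, with derivative at least $1$. By It\^o's formula, $(H^{1/m}+c_1\tau/m)^m+c_1\int_0^\tau H^{1-1/m}$ is a supermartingale up to $\vt_c$.
\end{proof}

\begin{lemma}[Small velocities]\label{small}
Let $0<\la\le\ell$. Suppose that $u(\tau,s)$ solves $\pa_\tau u+L_\la u=-g$ for $\tau_0\le\tau\le\tau_0+\ell^2$ and $|s|\le8\ell$, with $|u|\le\ell^{k+1}$ and $|g|\le|s|_\la^{k-1}$. Then $|\na u(\tau_0,s)|\lesssim|s|_\la^k$ for $|s|\le2\ell$.
\end{lemma}
\begin{proof}
Let $\tau\le\tau_0+\ell^2/2$ and $|s|\le4\ell$. Couple the processes started from $s$ and $0$. Stop at the first of $\vt_c$, $\ell^2/2$ and the time when one of them reaches $|s|=8\ell$. By Lemma \ref{coupling}, the probability of stopping before $\vt_c$ is $O((|s|_\la/\ell)^{k+1})$. It\^o's formula and the same lemma give
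$$|u(\tau,s)-u(\tau,0)|\lesssim|s|_\la^{k+1}.$$
Now fix $|s_0|\le2\ell$ and $r=|s_0|_\la/4$. Let $m(\tau)$ be the average of $u$ against a smooth bump function on the ball $B(s_0,r)$. The equation and the last inequality give $|m'|\lesssim r^{k-1}$. Hence $u-m(\tau_0)=O(r^{k+1})$ on $[\tau_0,\tau_0+r^2]\times B(s_0,r)$, and Lemma \ref{interior} applies.
\end{proof}

For $\la>0$, let $\langle h\rangle=c_\beta\la^a\int h|s|_\la^{-\beta}\ud s$ be the mean under the invariant law of $L_\la$. Put
$$\cP h(s)=-\int_0^\infty\big(e^{\tau L_\la}h(s)-e^{\tau L_\la}h(0)\big)\mathrm d\tau .$$

\begin{lemma}[Poisson equation]\label{poisson}
Let $h$ be continuous and compactly supported, with $|h|\le|s|_\la^{k-1}$. Then
$$L_\la\cP h=h-\langle h\rangle,\qquad |\cP h|+|s|_\la|\na\cP h|\lesssim|s|_\la^{k+1}.$$
Suppose also that $h=L_0\psi$ for $s\neq0$, with $|\psi|\le|s|^{k+1}$. Then, as $\la\to0$, $\cP h-\psi\to0$ uniformly on balls and in $C^1$ on annuli, uniformly over all such $h$ and $\psi$.
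\end{lemma}
\begin{proof}
Lemma \ref{coupling} gives the absolute convergence of the integral and the bound on $\cP h$. It also gives $e^{\tau L_\la}h\to\langle h\rangle$, whence the equation. Since $k-1<a$, we have $|\langle h\rangle|\lesssim\la^{k-1}$. The gradient bound then follows from Lemma \ref{interior} with $r=|s|_\la/4$.

The difference $u=\cP h-\psi$ is $O(|s|_\la^{k+1})$, and $L_0u=-\langle h\rangle+(b_0-b_\la)\cdot\na\cP h$ tends to $0$ uniformly on annuli. Any sequence of such functions is thus compact in $C^1_{\rm loc}(\RR^d\setminus\{0\})$. A limit satisfies $L_0u=0$ and $|u|\lesssim|s|^{k+1}$. As $0<k+1<a+2$, comparison with $\pm\eta(1+|s|^{a+2})$ for every $\eta>0$ gives $u=0$.
\end{proof}

\subsection{Damping of the spatial frequencies}
From now on $\ell=2^{-j/3}$. This is the velocity scale at which transport and collisions balance at frequency $2^j$.

\begin{lemma}[Large velocities]\label{damping}
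There is $A=A(d,\beta)\ge8$ with the following property. Let $\mathcal O$ be $\RR^d$, or $\{|s|>r_0\}$ with $0\le r_0\le\ell$. Let $b(s)$ be smooth in $\mathcal O$, with $|b|\le\beta/|s|$. Consider \eqref{SDE} with drift $b$ and no field, and let $\vt$ be the exit time of $S$ from $\mathcal O$. Let $g$ be $j$-localized and compactly supported in $\tau$, with $\|g(\tau,\cdot,s)\|_p\le N(s)$ and $N$ bounded. Let $U$ be radial, with $\inf U>0$, and assume
$$|\na\ln U|\le2/\ell,\quad \ell^2N\le U\quad(|s|\ge\ell),\qquad \sup_{|s|\le A\ell}\EE_s\int_0^{\vt\wedge\vt_{A\ell}}N(S)\ud\tau\le U(\ell).$$
Then $\psi(\tau,x,s)=\EE_{x,s}\int_0^\vt g(\tau+\tau',X_{\tau'},S_{\tau'})\ud\tau'$ satisfies
$$\|\psi\|_p\lesssim U(\max(|s|,\ell)),\qquad \ell\|\na_s\psi\|_p\lesssim U(s)\quad(|s|\ge2\ell).$$
\end{lemma}
\begin{proof}
The function $\psi$ is $j$-localized and vanishes for large $\tau$. It solves $(\pa_\tau+s\cdot\na_x+\Delta_s+b\cdot\na_s)\psi=-g$. Put $U_A=U(\max(|s|,A\ell))$ and $Z=\sup\|\psi\|_p/U_A<\infty$. In this proof $C$ does not depend on $A$, while $C_A$ may. By Lemma \ref{interior},
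\begin{equation}\label{gradZ}
\ell\|\na_s\psi\|_p\le(CZ+C_A)U_A\qquad(|s|\ge2\ell).
\end{equation}
Let $\chi(s)$ vanish for $|s|\le A\ell/2$ and equal $1$ for $|s|\ge A\ell$. Then $(\pa_\tau+s\cdot\na_x+\Delta_s)(\chi\psi)=-g_1$, where
$$g_1=\chi g+\chi b\cdot\na_s\psi-2\na\chi\cdot\na_s\psi-\psi\Delta\chi,\qquad \|g_1\|_p\le\ell^{-2}(CZ/A+C_A)U_A .$$
On $j$-localized functions, $e^{\tau^3\Delta_x/12}$ has norm at most $Ce^{-c_0\tau^3/\ell^6}$ in $L^p$. The Gaussian in \eqref{Kolm} maps $U_A$ to at most $Ce^{C\tau/\ell^2}U_A$. Integrating in time gives
$$\|\psi\|_p\le(CZ/A+C_A)U_A\qquad(|s|\ge A\ell).$$
For $|s|<A\ell$, stop the process at $\vt_{A\ell}$. Since $X$ is only translated, Minkowski's inequality gives $\|\psi\|_p\le U(\ell)+(CZ/A+C_A)U(A\ell)$. Thus $Z\le CZ/A+C_A$. Choose $A\ge2C$ and use \eqref{gradZ}.
\end{proof}

\begin{proposition}[Gain at high frequency]\label{gain}
Let $j\ge0$, and let either $\la>0$, or $\la=0$ and $a<2$. Let $g$ be $j$-localized with $\|g\|_p\le W$. Assume that $g$ is compactly supported in $\tau$, unless $\la=0$. Then $\psi=\EE^0_{x,s}\int_0^\zeta g(\tau+\tau',X_{\tau'},S_{\tau'})\ud\tau'$ satisfies
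$$\|\psi\|_p\lesssim\ell^2,\qquad \sigma\|\na_s\psi\|_p\lesssim\ell^{k-1}W .$$
\end{proposition}
\begin{proof}
When $\la=0$, the nonnegative function $\int_0^{|s|}n(r)^{-1}\int_r^\infty wn\ud r$ solves $L_0Z=-w$. Hence
\begin{equation}\label{green0}
\EE^0_s\int_0^\zeta w(S)\ud\tau\lesssim|s|^{a+2},
\end{equation}
and we may assume by truncation that $g$ is compactly supported in $\tau$.

In all cases, $Z=\int_{|s|}^{A\ell}n(r)^{-1}\int_0^rWn\ud r$ solves $L_\la Z=-W$. By \eqref{weights}, $0\le Z\lesssim\ell^{a+2}+\la^a\ell^2$. So Lemma \ref{damping} applies with $N=W$ and $U=C(\ell^2W+\ell^{a+2})$. This gives the bound on $\psi$. For $|s|\ge2\ell$ we have $w\ge\ell^k$, so
$$\sigma\|\na_s\psi\|_p\lesssim\ell W+\ell^{a+1-k}\sigma w\lesssim\ell^{k-1}W .$$
It remains to treat $|s|\le2\ell$.

\emph{Case 1: $\ell\le\la$.} On $|s|\le3\ell$ we have $W\lesssim\la^a$, $\|\psi\|_p\lesssim\ell^2\la^a$ and $|b_\la|\le\beta/\ell$. Lemma \ref{interior} gives $\|\na_s\psi\|_p\lesssim\ell\la^a$.

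\emph{Case 2: $0<\la\le\ell$.} On $|s|\le8\ell$, \eqref{weights} gives $\|\psi\|_p\lesssim\ell^{a+2}$. With Bernstein's inequality it also gives
$$\|g+s\cdot\na_x\psi\|_p\lesssim W+|s|\ell^{a-1}\lesssim\ell^{a+1-k}|s|_\la^{k-1}.$$
Apply Lemma \ref{small} to $\int\psi\phi\ud x$ for all $\phi$ with $\|\phi\|_{p'}\le1$. We get $\|\na_s\psi\|_p\lesssim\ell^{a+1-k}|s|_\la^k\lesssim\ell^{k-1}w$.

\emph{Case 3: $\la=0$.} By \eqref{green0}, $\|\psi\|_p\lesssim|s|^{a+2}$. Lemma \ref{interior} with $r=|s|/2$ gives $\|\na_s\psi\|_p\lesssim|s|^{a+1}+|s|^{k+1}\lesssim\ell^{k-1}w$.
\end{proof}

\begin{lemma}[Terminal data]\label{terminal}
Let $\la>0$ and $j\ge0$. Let $\phi(x)$ be $j$-localized with $\|\phi\|_1\le1$. For $\tau\le\tau_1$ put $\psi(\tau,x,s)=\EE^0_{x,s}\phi(X_{\tau_1-\tau})$. Then $\|\psi\|_1\le1$ and $\|\na_s\psi\|_1\lesssim2^jw$.
\end{lemma}
\begin{proof}
The first bound is Minkowski's inequality. Suppose that $|s_0|\ge2\ell$ or $\ell\le\la$, so that $w(s_0)\ge\ell^2$. Extend $\psi$ by $\phi(x-(\tau-\tau_1)s_0)$ for $\tau>\tau_1$. On $B(s_0,\ell)$ this creates a source of norm $O(\ell^{-2})$. Lemma \ref{interior} gives $\|\na_s\psi\|_1\lesssim\ell^{-1}\le\ell^{-3}w$ at $s_0$.

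Otherwise, extend $\psi$ by $\phi(x)$ and argue as in Case 2, using $\|s\cdot\na_x\psi\|_1\lesssim\ell^{-k-1}|s|^{k-1}$ for $|s|\le8\ell$. This gives $\|\na_s\psi\|_1\lesssim\ell^{-k-1}|s|_\la^k\lesssim\ell^{-3}w$.
\end{proof}

\section{Occupation estimates in the presence of a field}\label{sec3}
In this section $E$ is any measurable field with $\sup_\tau\|E(\tau)\|_\cE\le M$, the initial law is arbitrary, and $\la\ge0$. Put $e(\tau)=\EE^E\min(|S_\tau|_\la,1)^{a+2}$. When $\la=0$ we take $\tau_1=0$ below, and the final bounds do not depend on $\tau_2$.

\begin{lemma}[Bounded velocities]\label{occupation}
Let $h\ge0$ be radial, bounded and supported in $|s|\le R$. Put
$$I(h)=\la^{-a}\sup_{|s|\le\la}h+\int_{|s|\ge\la}h|s|^{-\beta}\ud s,$$
omitting the first term if $\la=0$. Then
$$\EE^E\int_{\tau_1}^{\tau_2\wedge\zeta}h(S)\ud\tau\le C_{M,R}\,I(h)\big(\la^a(\tau_2-\tau_1)+e(\tau_1)\big).$$
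\end{lemma}
\begin{proof}
We may replace $h$ on $|s|\le\la$ by its supremum there. Define
$$y(r)=e^{-Mr}\int_r^\infty\big(h-c_1\one_{r'\le\la}\big)e^{Mr'}n(r')\ud r',\qquad Z(r)=-\int_0^r\frac yn .$$
Here $c_1=0$ if $\la=0$, and otherwise $c_1$ is chosen so that $y(0)=0$. Since $\int_0^\la n\asymp\la^{-a}$, we have $c_1\le C\la^aI(h)$. Moreover $0\le y\le CI(h)$, $y=0$ for large $r$, and $y/n\le Cc_1r$ for $r\le\la$. Therefore
$$0\le-Z\le CI(h)\min(|s|_\la,1)^{a+2},\qquad L_\la Z-M|Z'|=h-c_1\one_{|s|\le\la}.$$
It\^o's formula for $Z(S)$ gives the result.
\end{proof}

We will use that
\begin{equation}\label{Iex}
I(W\one_{|s|\le R})\le C_R,\qquad I(|s|_\la^m\one_{|s|\le r})\le C_mr^{m-a}\quad(m>a,\ r\ge\la).
\end{equation}

\begin{lemma}[Sojourns at large velocity]\label{krylov}
Start from any time and any point $(x,s)$ with $|s|>1$. Let $\vt$ be the first time at which $|S|=1$. There are $C_M$ and $p_M>0$ such that, for all measurable $u$,
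$$\EE^E\int_0^\vt|u(\tau,X,S)|\ud\tau\le C_M\sup_{\tau,s}\|u(\tau,\cdot,s)\|_\cE,\qquad \PP^E(\vt<\vt_{2|s|})\ge p_M .$$
\end{lemma}
\begin{proof}
\textbf{Step 1: no field.} The process $|S|^2+a\tau$ is a supermartingale up to $\vt$. So $\EE^0\vt\le|s|^2/a$ and $\PP^0(\vt<\vt_{2|s|})\ge3/4$. We may assume that $u\ge0$ is compactly supported in $\tau$, with $\|u\|_\cE\le1$. Decompose $u=\sum_{j\in\mathbb Z}D_ju$. The partial sums converge boundedly almost everywhere, and $(X_\tau,S_\tau)$ has a density.

For $j\le0$ we have $\|D_ju\|_\infty\lesssim2^{jd/q}$. Lemma \ref{damping} applies with $p=\infty$, $\mathcal O=\{|s|>1\}$ and the constant $U=C\ell^22^{jd/q}$. Hence $|\EE^0\int_0^\vt D_ju|\lesssim2^{j(d/q-2/3)}$.

For $j\ge1$, cut $b_\la$ off inside the unit ball to obtain a smooth drift bounded by $2\beta$. The mean exit time from $\{|s|\le A\ell\}$ is then $O(\ell^2)$. Lemma \ref{damping} with $\mathcal O=\RR^d$ gives a function $\psi$ with $|\psi|\lesssim\ell^2$. By the strong Markov property, $|\EE^0\int_0^\vt D_ju|\le2\sup|\psi|\lesssim2^{-2j/3}$.

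Both series converge, because $q<3d/2$. Thus $\EE^0\int_0^\vt u\le C_0$.

\textbf{Step 2: adding the field.} By Girsanov's theorem and Step 1, the relative entropy of $\PP^0$ with respect to $\PP^E$, up to time $\vt$, is
$$\mathsf H=\frac{\sigma^2}4\,\EE^0\int_0^\vt|E(\tau,X)|^2\ud\tau\le C_0M^2 .$$
Let $\Omega$ be an event determined by the path up to $\vt$. The entropy inequality reads
\begin{equation}\label{entropy}
\PP^0(\Omega)\ln\frac1{\PP^E(\Omega)}\le\mathsf H+\ln2 .
\end{equation}
So $\PP^0(\Omega)\ge1/2$ implies $\PP^E(\Omega)\ge p_M$. This proves the second claim. It also gives $\PP^E(\int_0^\vt u\le2C_0)\ge p_M$ from every starting point. Applying the strong Markov property each time the integral has increased by $3C_0$, we get $\PP^E(\int_0^\vt u>3C_0m)\le(1-p_M)^m$ for every integer $m$. The first claim follows.
\end{proof}

\begin{proposition}\label{global}\leavevmode
\begin{enumerate}
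\item If $\|u(\tau,\cdot,s)\|_\cE\le W(s)$, then $\EE^E\int_0^{\tau_2\wedge\zeta}|u(\tau,X,S)|\ud\tau\le C_M(\la^a\tau_2+e(0))$.
\item There is $c_M>0$ such that $\PP^E(\vt_R\le\tau_2\wedge\zeta)\le\PP(|S_0|>1)+C_M(\la^a\tau_2+1)R^{-c_M}$ for $R\ge2$.
\item If $\la=0$, then $\zeta<\infty$ almost surely.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N$ be the number of upcrossings of $[1,2]$ by $|S|$ before $\tau_2\wedge\zeta$. Take a smooth radial function with values in $[0,1]$, equal to $0$ for $|s|\le1$ and to $1$ for $|s|\ge2$. Apply It\^o's formula to it during the upcrossings. With Lemma \ref{occupation}, this gives
$$\EE^EN\le C_M\,\EE^E\int_0^{\tau_2\wedge\zeta}\one_{1\le|S|\le2}\ud\tau\le C_M(\la^a\tau_2+e(0)).$$
Any time at which $|S|>2$ lies in a sojourn in $\{|s|>1\}$ that starts at the end of an upcrossing, or at time $0$. The latter occurs with probability at most $e(0)$. Point 1 follows from Lemma \ref{occupation} for $|S|\le2$, and from Lemma \ref{krylov} for each sojourn.

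By Lemma \ref{krylov}, a sojourn started at $|s|=2$ reaches $2^m$ with probability at most $(1-p_M)^{m-1}$. This gives point 2.

If $\la=0$, the same argument shows that $\sup|S|<\infty$ almost surely. From $|s|\le R$ we have $\PP^0(\zeta\le R^2/a)\ge1/2$, and the relative entropy up to time $R^2/a$ is at most $M^2R^2/(4a)$. By \eqref{entropy}, $\PP^E(\zeta\le R^2/a)$ is bounded below on $|s|\le R$. The Markov property then gives point 3.
\end{proof}

\section{Construction of the operator $\Lambda_E$}\label{sec4}
In this section $\la=0$ and fields do not depend on time. They vanish if $a\ge2$, and have norm at most $M$ in $\cE$ if $a<2$. Constants may depend on $M$. We write
$$G_Eu(x,s)=\EE^E_{x,s}\int_0^\zeta u(X,S)\ud\tau,\qquad \|u\|_{p,w}=\sup_s\frac{\|u(\cdot,s)\|_p}{w(s)},$$
and define $\|u\|_{\cE,w}$ in the same way. For $a<2$, Proposition \ref{global} gives
\begin{equation}\label{GE}
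|G_Eu(x,s)|\lesssim\min(|s|,1)^{a+2}\|u\|_{\cE,w}.
\end{equation}

\subsection{Estimates on the extension}
\begin{lemma}\label{ext}
The function $\Phi^E$ and its gradient in $s$ are continuous for $s\ne0$, and
\begin{equation}\label{extb}
|\Phi^E-\varphi|\lesssim\min(|s|,1)^{k+1}\|\varphi\|_{C^\gamma},\qquad |\na_s\Phi^E|\lesssim w\,\|\varphi\|_{C^\gamma}.
\end{equation}
For $a<2$, we also have
\begin{gather}
\Phi^E-\Phi^{E'}=G_E\big((E-E')\cdot\na_s\Phi^{E'}\big),\label{diff}\\
|\Phi^E-\Phi^{E'}|\lesssim\min(|s|,1)^{a+2}\|E-E'\|_\cE\|\varphi\|_{C^\gamma}.\label{diffb}
\end{gather}
\end{lemma}
\begin{proof}
Without field, $\Phi^0(x,s)=\EE\varphi(x+Y_s)$ with $Y_s=\int_0^\zeta S\ud\tau$, and $Y_{rs}$ has the law of $r^3Y_s$. Let $|s|=1$. The level $2^m$ is reached with probability $2^{-m(a+2)}$, and the remaining lifetime then has mean at most $4^m/(2a)$. Since $|Y_s|\le\sum_{m\ge0}2^{m+1}(\zeta-\vt_{2^m})_+$, we find
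\begin{equation}\label{moment}
\EE|Y_s|^\gamma\lesssim\sum_{m\ge0}2^{-m(a+2)}8^{m\gamma}<\infty .
\end{equation}
This proves the first bound in \eqref{extb} for $E=0$.

At $|s|=r\le1$, let $\varphi_r$ be $\varphi$ mollified at scale $r^3$. Near that sphere, $\Phi^0-\varphi_r$ is $O(r^{k+1})$ and solves the equation with the source $s\cdot\na\varphi_r=O(r^{k-1})$. Lemma \ref{interior} gives the gradient bound. For $|s|\ge1$, apply that lemma to $\Phi^0$ itself.

Now let $a<2$. It\^o's formula gives \eqref{diff} whenever $\Phi^{E'}$ is smooth and satisfies \eqref{extb}. In particular it holds for $E'=0$. Then \eqref{GE} gives the first bound in \eqref{extb} for every $E$.

If $E\in C_b^\infty$, H\"ormander's theorem \cite{Ho} shows that $\Phi^E$ is smooth for $s\ne0$, with local bounds that are uniform in $x$. Lemma \ref{interior}, applied to $\Phi^E-\Phi^0$, then gives the second bound in \eqref{extb}. So \eqref{diff} and \eqref{diffb} hold for smooth $E'$. When both fields are smooth, Lemma \ref{interior} also gives $|\na_s(\Phi^E-\Phi^{E'})|\lesssim w\|E-E'\|_\cE\|\varphi\|_{C^\gamma}$. Smooth fields are dense in $\cE$, so all the statements pass to the limit.
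\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, points 1 and 2]
Let a tilde denote convolution in $x$ with a smooth mollifier, and put $\Psi=\widetilde{\Phi^E}-\tilde\varphi$. By \eqref{extb},
\begin{equation}\label{L0Psi}
L_0\Psi=-s\cdot\na\tilde\varphi-s\cdot\na_x\Psi-(E\cdot\na_s\Phi^E)^\sim=-s\cdot\na\tilde\varphi+O(|s|^{k'}),
\end{equation}
where $k'=k$ if $a<2$ and $k'=4$ if $a\ge2$. In both cases $k'>a$.

Integrate \eqref{L0Psi} against $|s|^{-\beta}$ on $r<|s|<1$. The odd term drops out, so $r^{-a-1}\pa_r\overline\Psi$ converges uniformly as $r\to0$. Then $(a+2)r^{-a-2}\overline\Psi$ has the same limit. For $E=0$ no mollification is needed, because derivatives in $x$ commute with $\varphi\mapsto\Phi^0$.

For $E\neq0$, apply \eqref{diffb} to the translates of $E$ and $\varphi$. It shows that the functions $|s|^{-a-2}(\Phi^E-\Phi^0)(\cdot,s)$ are uniformly equicontinuous. So the mollification can be removed, and the limit \eqref{Lambda} is uniform. Inequality \eqref{Lip} follows from \eqref{diffb}. The same integration shows that, for any radial cut-off $\chi(s)$ equal to $1$ near $0$,
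\begin{equation}\label{flux}
(\Lambda_E\varphi)^\sim=-c_\beta\lim_{r\to0}\int_{|s|>r}L_0(\chi\Psi)|s|^{-\beta}\ud s .
\end{equation}

By scaling and rotation invariance, $\Lambda_0e^{i\xi\cdot x}=-\kappa|\xi|^\alpha e^{i\xi\cdot x}$ for some real $\kappa$. The quotients in \eqref{Lambda} generate symmetric compound Poisson processes. Convergence of their symbols implies convergence of their characteristics \cite[Theorem 8.7]{Sa}. Hence $\Lambda_0=-\kappa(-\Delta)^{\alpha/2}$ on $C_b^\infty$.

To see that $\kappa>0$, let $H(s)=\EE e^{i\xi\cdot Y_s}$ with $\xi\ne0$. Then $L_0H=-i\xi\cdot sH$, so $L_0|H|^2=2|\na H|^2$. The strong maximum principle gives $m:=\sup_{|s|=1}|H|<1$. Stopping at $\vt_1$ gives $|H(s)|\le1-(1-m)|s|^{a+2}$ for $|s|\le1$. Thus $\kappa>0$.
\end{proof}

\subsection{Dependence on the field}
The Coulomb kernel is unbounded, so uniqueness will require an $L^1$ version of \eqref{Lip}.

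\begin{lemma}\label{L1}
Let $a<2$ and $E-E'=J_1+J_2$, with $J_1\in L^1$ and $J_2\in\cE$. For $\rho\in L^1\cap L^\infty$,
$$|\langle\rho,(\Lambda_E-\Lambda_{E'})\varphi\rangle|\lesssim(\|\rho\|_1+\|\rho\|_\infty)(\|J_1\|_1+\|J_2\|_\cE)\|\varphi\|_{C^\gamma}.$$
\end{lemma}
\begin{proof}
By \eqref{diff}, \eqref{extb} and \eqref{GE}, it suffices to prove that
\begin{equation}\label{claim}
|\langle\rho,G_Eu(\cdot,s)\rangle|\lesssim|s|^{a+2}(\|\rho\|_1+\|\rho\|_\infty)\|u\|_{1,w}
\end{equation}
for continuous $u$ with $\|u\|_{1,w}+\|u\|_{\infty,w}<\infty$. Put $\mathcal Tu=\sum_{j>J}E\cdot\na_sG_0D_ju$. By Proposition \ref{gain}, we can fix $J=J(M)$ so that $\|\mathcal Tu\|_{p,w}\le\frac12\|u\|_{p,w}$ for $p=1$ and $p=\infty$. It\^o's formula gives $G_ED_ju=G_0D_ju+G_E(E\cdot\na_sG_0D_ju)$. Summing over $j>J$,
$$G_Eu=G_E\Pi_Ju+G_0(u-\Pi_Ju)+G_E\mathcal Tu .$$
The summation is justified by dominated convergence and \eqref{GE}, since the maximal function of $u$ in $x$ has finite norm $\|\cdot\|_{\cE,w}$.

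By Bernstein's inequality and \eqref{GE}, the first term is $O(|s|^{a+2}\|u\|_{1,w})$ in $L^\infty$. By \eqref{green0}, the second satisfies the same bound in $L^1$. Iterating on the third term proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, point 3]
Suppose that $\Lambda_{\theta E}=\Lambda_0+\theta\mathcal B$ for all $\theta$.

\textbf{Step 1: $\mathcal B=0$.} If $\varphi$ has a global maximum at $x_0$, then $\Lambda_{\theta E}\varphi(x_0)\le0$ for all real $\theta$. Hence $\mathcal B\varphi(x_0)=0$. Any function that vanishes near $x_0$ is the difference of two such functions. Since $\gamma<1$, every $\varphi-\varphi(x_0)$ is a limit in $C^\gamma$ of functions vanishing near $x_0$. By \eqref{Lip}, $\mathcal B=0$.

\textbf{Step 2: the first variation.} Take $\varphi=e^{i\xi\cdot x}$, so that $\Phi^0=e^{i\xi\cdot x}H(s)$. Put $u=E\cdot\na_s\Phi^0$ and $\psi=G_0u$. By \eqref{GE} and Lemma \ref{interior}, $|\na_s\psi|\lesssim w$. Therefore
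$$\Phi^{\theta E}-\Phi^0=\theta G_{\theta E}u=\theta\psi+\theta^2G_{\theta E}(E\cdot\na_s\psi)=\theta\psi+O(\theta^2|s|^{a+2}).$$
Step 1 then gives $r^{-a-2}\overline\psi(x,r)\to0$ as $r\to0$. By \eqref{green0}, $L_0\psi=-u-s\cdot\na_x\psi$ is $O(|s|^k)$ in $L^1_x$. So, by the argument following \eqref{L0Psi}, this limit also holds in $L^1_x$. Integrate it in $x$. The Green function of $|S|$ is $\min(r,r')^{a+2}r'^{-a-1}/(a+2)$, so we obtain
$$0=\iint u\,|s|^{-\beta}\ud s\ud x=\mathsf J(\xi)\cdot\int Ee^{i\xi\cdot x}\ud x,\qquad \mathsf J(\xi):=\int\na H\,|s|^{-\beta}\ud s .$$

\textbf{Step 3: $\mathsf J\ne0$.} By symmetry, $\mathsf J(\xi)$ is parallel to $\xi$. By scaling we may take $\xi=e_1$. Integrating by parts and using the scaling of $Y_s$,
$$\operatorname{Im}\mathsf J_1=\beta\int s_1|s|^{-\beta-2}\,\EE\sin(Y_s\cdot e_1)\ud s=c_0\int_{\mathbb S^{d-1}}s_1\,\EE\,\mathsf g(Y_s\cdot e_1)\ud s .$$
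Here $\mathsf g(y)=\operatorname{sgn}(y)|y|^{(a+1)/3}$ and $c_0=\beta\int_0^\infty r^{-a-2}\sin(r^3)\ud r>0$. The integrals converge absolutely by \eqref{moment}.

Let $s_1>0$, and split the path at the first zero of $S\cdot e_1$. Then $Y_s\cdot e_1$ is the sum of a positive variable and a conditionally symmetric one. As $\mathsf g$ is odd and increasing, $\EE\,\mathsf g(Y_s\cdot e_1)>0$. The case $s_1<0$ is symmetric, so $\operatorname{Im}\mathsf J_1>0$. Step 2 now forces $\dv E=0$, a contradiction.
\end{proof}

\section{Derivation of the macroscopic equation}\label{sec5}
Fix $\eps>0$. Write \eqref{VFP} by Duhamel's formula, using the adjoint of \eqref{Kolm} and the source $-\na_s\cdot((b_\la+\sigma E^\eps)f^\eps)$. The kernel acting on this source has norm $O(\tau^{-1/2})$ in $\mathcal X=L^1_v(L^1_x\cap L^\infty_x)$, and $\|K*\rho\|_\cE\lesssim\|f\|_{\mathcal X}$. The contraction principle gives a unique local solution in $L^\infty_t\mathcal X\cap C_tL^1$. It can be continued as long as $\|E^\eps\|_\infty$ stays bounded. The linear Duhamel equation has a unique solution among measures, so $f^\eps$ is the law of the process \eqref{SDE}.

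In the next two subsections, $E^\eps$ are \emph{given} fields on $[0,T]$ with $\sup_t\|E^\eps(t)\|_\cE\le M$, and $f^\eps$ solves the corresponding linear equation with datum $f_0$. We write $\tau_t=\la^{-a}t$ and $\EE=\EE^{E^\eps}$, and
$$\cL=\pa_\tau+s\cdot\na_x+L_\la+\sigma E^\eps\cdot\na_s,\qquad \pa_\tau=\la^a\pa_t .$$
Constants may depend on $M$ and $T$.

\subsection{A priori estimates}
\begin{proposition}[H\"older estimates]\label{holder}
Let $c=(k-1)/4$ and $m_\eps(t)=\la^{-a}\int W(\la v)\|f^\eps(t,\cdot,v)\|_{C^c}\ud v$. Then
\begin{gather}
\int_0^T\!\!\int\|f^\eps(t,\cdot,v)\|_{C^c}\ud v\ud t\le\int_0^Tm_\eps\ud t\lesssim1+\|f_0\|,\label{H1}\\
\|D_j\rho^\eps(t)\|_\infty\lesssim\|f_0\|+2^{(1-c)j}\int_0^t\|E^\eps\|_{C^c}\,m_\eps\ud t'\qquad(j\ge2).\label{H2}
\end{gather}
\end{proposition}
\begin{proof}
Put $\mathcal N(h)=\la^{-a}\int_0^T\!\int W(\la v)\|h\|_\infty\ud v\ud t$. For fixed $\eps$, $\mathcal N(f^\eps)$ is finite. By duality, $\mathcal N(D_jf^\eps)$ is the supremum of $\EE\int_0^{\tau_T}D_jg(\tau,X,S)\ud\tau$ over smooth $g$, compactly supported in $0<\tau<\tau_T$, with $\|g\|_1\le W$. The same holds with $\Pi_J$ in place of $D_j$.

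Since $\|\Pi_Jg\|_\cE\lesssim2^{Jd}W$, Proposition \ref{global} gives $\mathcal N(\Pi_Jf^\eps)\lesssim2^{Jd}$. For $j\ge0$, let $\psi$ be the function that Proposition \ref{gain} associates with $D_jg$, for $p=1$. It\^o's formula gives
$$\EE\int_0^{\tau_T}D_jg\ud\tau=\EE\,\psi(0,X_0,S_0)+\sigma\,\EE\int_0^{\tau_T}E^\eps\cdot\na_s\psi\ud\tau .$$
Hence
$$\mathcal N(D_jf^\eps)\lesssim2^{-2j/3}\|f_0\|+2^{-j(k-1)/3}\mathcal N(f^\eps).$$
Sum over $j>J$, with $J$ large enough to absorb the last term. This gives $\mathcal N(f^\eps)\lesssim1+\|f_0\|$. Summing again with the weights $2^{cj}$ proves \eqref{H1}.

For \eqref{H2}, write $D_j\rho^\eps(t,x_0)=\EE\phi(X_{\tau_t})$, where $\phi$ is $j$-localized and $\|\phi\|_1\lesssim1$. With $\psi$ from Lemma \ref{terminal},
$$D_j\rho^\eps(t,x_0)=\EE\,\psi(0,X_0,S_0)+\sigma\la^{-a}\int_0^t\!\!\iint\na_s\psi\cdot E^\eps f^\eps\ud x\ud v\ud t' .$$
The function $\na_s\psi$ is $j$-localized and $\sigma\|\na_s\psi\|_1\lesssim2^jW$. The frequencies of $E^\eps f^\eps$ of size $2^j$ are bounded by $C2^{-cj}\|E^\eps\|_{C^c}\|f^\eps\|_{C^c}$. This proves \eqref{H2}.
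\end{proof}

\begin{proposition}[Concentration and compactness]\label{compact}\leavevmode
\begin{enumerate}
\item $\pi(R):=\limsup_{\eps\to0}\PP(\vt_R\le\tau_T)$ tends to $0$ as $R\to\infty$.
\item $\sup_{t\le T}e(\tau_t)\to0$ as $\eps\to0$.
\item Along a subsequence of any sequence $\eps\to0$, $\rho^\eps(t)$ converges narrowly, uniformly in $t$, to a narrowly continuous curve of probability measures.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $S_0$ is $\la$ times a fixed random vector, $e(0)\to0$. Point 1 follows from Proposition \ref{global}.

By Lemma \ref{occupation},
$$\int_0^T\PP(|S_{\tau_t}|\ge r)\ud t\le C_{r,R}\la^a+T\,\PP(\vt_R\le\tau_T).$$
Thus $\int_0^Te(\tau_t)\ud t\to0$. Apply It\^o's formula and Lemma \ref{occupation} to a smooth function equal to $0$ for $|s|\le r/2$ and to $1$ for $|s|\ge r$. This gives
$$\PP(|S_{\tau_t}|\ge r)\le C_r\big(t-t'+e(\tau_{t'})\big)\qquad(t'\le t).$$
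Take $t'=0$ if $t\le\eta$, and otherwise average over $t'\in[t-\eta,t]$. Letting $\eps$, $\eta$ and $r$ tend to $0$ in this order proves point 2.

Let $\varphi\in C_b^\infty$, and let $\chi(s)$ be a radial cut-off equal to $1$ on $|s|\le R$. Put $h=-\chi\,s\cdot\na\varphi$ and $\Theta=\varphi+\cP h$. Since $\langle h\rangle=0$, Lemma \ref{poisson} gives, for $|s|\le R$,
$$|\cL\Theta|=|s\cdot\na_x\cP h+\sigma E^\eps\cdot\na_s\cP h|\le C_R\|\na\varphi\|_{C^1}\big(|s|_\la^{k+2}+W\big).$$
Here $k+2>a$, so \eqref{Iex} applies. Stopping at $\vt_R$, we get
$$\sup_{t\le T}|\langle\rho^\eps(t)-\rho_0,\varphi\rangle|\le C_R\|\na\varphi\|_{C^1}+2\|\varphi\|_\infty\PP(\vt_R\le\tau_T).$$
Take for $\varphi$ a slowly varying cut-off of the exterior of a large ball. With point 1, this gives tightness.

Finally, take $R=2$ and multiply $\Theta$ by a cut-off that equals $1$ for $|s|\le1$ and is supported in $|s|\le2$. It\^o's formula without stopping, Lemma \ref{occupation} and point 2 give
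$$|\langle\rho^\eps(t)-\rho^\eps(t'),\varphi\rangle|\le C_\varphi|t-t'|+o(1),$$
uniformly in $t$ and $t'$. The Arzel\`a--Ascoli argument proves point 3.
\end{proof}

\subsection{Weak limit}
\begin{proposition}\label{weaklimit}
Suppose that $E^\eps\to E$ in $C([0,T];\cE)$ and that $\rho^\eps(t)\to\rho(t)$ narrowly, uniformly in $t$. Then \eqref{weak} holds.
\end{proposition}
\begin{proof}
\textbf{Step 1: the test function.} Fix $\varphi\in C_b^\infty$, $R\ge2$ and $\eta>0$. Let $\Phi(t,x,s)$ be the extension of $\varphi$ for the field $E(t)$ if $a<2$, and for the zero field if $a\ge2$. Extend $E$ to be constant in time outside $[0,T]$. A tilde now denotes mollification in $(t,x)$ at scale $\eta$. Let $\omega(\eta)$ be the modulus of continuity of $E$ in $(t,x)$. With $\chi$ as above, put
$$\Psi=\tilde\Phi-\tilde\varphi,\qquad h=L_0(\chi\Psi),\qquad \Theta=\tilde\varphi+\cP h .$$
By \eqref{extb} and \eqref{L0Psi}, Lemma \ref{poisson} applies, up to constants, to $\chi\Psi$ and to its derivatives in $(t,x)$. In particular $\Theta\to\tilde\Phi$ uniformly for $|s|\le R$.

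The even part of $h$ is $O(|s|^{k'})$ with $k'>a$. So \eqref{flux} and dominated convergence give, uniformly in $(t,x)$,
\begin{equation}\label{mean1}
-\la^{-a}\langle h\rangle\longrightarrow\begin{cases}(\Lambda_E\varphi)^\sim,&a<2,\\ \Lambda_0\tilde\varphi,&a\ge2.\end{cases}
\end{equation}
For $|s|\le R$, \eqref{L0Psi} gives
\begin{equation}\label{LTheta}
\cL\Theta=-\langle h\rangle+\la^a\pa_t\cP h+s\cdot\na_x(\cP h-\Psi)+\sigma E^\eps\cdot\na_s\cP h-\one_{a<2}(E\cdot\na_s\Phi)^\sim .
\end{equation}
Call a term \emph{negligible} if the expectation of the integral of its modulus over $[0,\tau_T\wedge\vt_R]$ tends to $0$ with $\eps$. By Lemma \ref{occupation} and \eqref{Iex}, a term is negligible in two situations:
\begin{itemize}
\item it is $o(1)W$;
\item it is $O(|s|_\la^m)$ with $m>a$, and tends to $0$ uniformly on annuli.
\end{itemize}
By Lemma \ref{poisson}, the second and third terms of \eqref{LTheta} are negligible.

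\textbf{Step 2: the force when $a<2$.} Here $\sigma=1$ and $k>a$. The last two terms of \eqref{LTheta} equal
$$(E^\eps-E)\cdot\na_s\cP h+E\cdot\na_s(\cP h-\Psi)+\big[E\cdot\na_s\tilde\Phi-(E\cdot\na_s\Phi)^\sim\big].$$
The first two are negligible. By \eqref{extb}, the bracket is at most $C\omega(\eta)W$, with $C$ independent of $\eta$.

\textbf{Step 3: the force when $a\ge2$.} Here $k=2$ and $\sigma\to0$. Put $h_2=\sigma\chi\tilde E\cdot\na_s\cP h$. For $|s|\le R$,
$$|\sigma E^\eps\cdot\na_s\cP h-h_2|\le C_R(\omega(\eta)+o(1))W .$$
The constant does not depend on $\eta$, because $\Psi$ is now the field-free extension of $\tilde\varphi$, minus $\tilde\varphi$.

Replace $\Theta$ by $\Theta-\cP h_2$. In $\cL\Theta$, this replaces $h_2$ by $\langle h_2\rangle$. As $h_2$ and its derivatives in $(t,x)$ are $O(\sigma|s|_\la)$, the other new terms are $O(\sigma|s|_\la^4+\sigma W)$, hence negligible. The function $\Theta$ itself changes by $O(\sigma)$.

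To compute $\langle h_2\rangle$, use the symmetry of $L_\la$ and $h=-s\cdot\na\tilde\varphi+O(|s|^4)$:
$$\langle\chi\pa_{s_i}\cP h\rangle=\langle\na(\chi s_i)\cdot\na\cP h\rangle+O(\la^a)=-\langle\chi s_ih\rangle+O(\la^a)=\langle s_i^2\one_{|s|\le1}\rangle\pa_i\tilde\varphi+O(\la^a).$$
By \eqref{delta},
$$\sigma\la^{-a}\langle s_i^2\one_{|s|\le1}\rangle=\sigma\la^{2-a}\int_{|v|\le1/\la}v_i^2F\ud v\longrightarrow\mu .$$
Therefore $\la^{-a}\langle h_2\rangle\to\mu\tilde E\cdot\na\tilde\varphi$ uniformly.

\textbf{Step 4: conclusion.} Put $\mathsf a_\eta=(\Lambda_E\varphi)^\sim$ if $a<2$, and $\mathsf a_\eta=\Lambda_0\tilde\varphi+\mu\tilde E\cdot\na\tilde\varphi$ if $a\ge2$. Apply It\^o's formula to $\Theta$ up to $\tau_t\wedge\vt_R$, on the event $\{|S_0|<R\}$. For $|s|\le R$ we have $|\Theta|\le\|\varphi\|_\infty+o(1)$ and $|\Theta-\tilde\varphi|\le C_{R,\eta}|s|_\la^{k+1}$. Using \eqref{mean1}, Steps 2 and 3, and Proposition \ref{compact}, we obtain in the limit
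$$\Big|\langle\rho(t)-\rho_0,\tilde\varphi\rangle-\int_0^t\langle\rho,\mathsf a_\eta\rangle\ud t'\Big|\le C_R\,\omega(\eta)+C\pi(R).$$
The constants do not depend on $\eta$, and $C$ does not depend on $R$. By Theorem \ref{main1}, $\mathcal A_{E(t)}\varphi(x)$ is bounded and uniformly continuous. Let $\eta\to0$, and then $R\to\infty$.
\end{proof}

\subsection{Uniqueness and proof of Theorem \ref{main2}}
\begin{lemma}\label{unique}
System \eqref{limit} has at most one solution on $[0,T]$.
\end{lemma}
\begin{proof}
Let $(\rho,E)$ and $(\rho',E')$ be two solutions, and put $\nu=\rho-\rho'$. We write $\|\nu\|_1$ for its total variation.

If $a\ge2$, then
\begin{equation}\label{duh}
\rho(t)=e^{t\Lambda_0}\rho_0-\mu\int_0^t\dv e^{(t-t')\Lambda_0}(E\rho)\ud t' .
\end{equation}
The kernel has norm $O((t-t')^{-1/\alpha})$, and $\alpha>1$. For given $E$, this linear equation has a unique solution among measures, and that solution is bounded in $L^1\cap L^\infty$. Hence $\|\rho\,K*\nu\|_1\lesssim\|\nu\|_1$. It follows that $\|\nu(t)\|_1\lesssim\int_0^t(t-t')^{-1/\alpha}\|\nu\|_1\ud t'$, so $\nu=0$.

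If $a<2$, let $\|\nu\|_*$ be the norm dual to $C^\gamma$. By \eqref{hypK} and $\gamma<1$, we have $\|K_1*\nu\|_1+\|K_2*\nu\|_\cE\lesssim\|\nu\|_*$. With $\varphi_t=e^{t\Lambda_0}\varphi$, \eqref{weak} gives
$$\langle\nu(t),\varphi\rangle=\int_0^t\Big[\langle\nu,(\Lambda_{E'}-\Lambda_0)\varphi_{t-t'}\rangle+\langle\rho,(\Lambda_E-\Lambda_{E'})\varphi_{t-t'}\rangle\Big]\mathrm dt' .$$
By \eqref{Lip} and Lemma \ref{L1}, the integrand is at most $Cy(t')\|\varphi_{t-t'}\|_{C^\gamma}$, where $y=\|\nu\|_1+(1+\|\rho\|_\infty)\|\nu\|_*$. Therefore
$$\|\nu(t)\|_*\lesssim\int_0^ty,\qquad \|\nu(t)\|_1\lesssim\int_0^t(t-t')^{-\gamma/\alpha}y(t')\ud t' .$$
Since $\gamma<\alpha$, the second inequality gives $\int_0^t\|\nu\|_1\lesssim t^{1-\gamma/\alpha}\int_0^ty$. For small $t$ we deduce $\|\nu(t)\|_*\lesssim\int_0^t(1+\|\rho\|_\infty)\|\nu\|_*$. Gronwall's lemma gives $\nu=0$ on a short interval of fixed length, and we iterate.
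\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\textbf{Step 1: compactness of the field.} Fix $T>0$ and $M_0>\|E_0+K*\rho_0\|_\infty$. Let $T_\eps$ be the first time at which the solution of \eqref{VFP} has $\|E^\eps\|_\infty=M_0$, and put $T_\eps=T$ if there is no such time in $[0,T]$. After $T_\eps$, freeze the field at $E^\eps(T_\eps)$ and solve the linear equation. Since $K_1*\rho^\eps$ is bounded in $L^1$ and $K_2*\rho^\eps$ is bounded in $\cE$, the fields are bounded in $\cE$. So the two previous subsections apply.

By \eqref{hypK}, $\|D_j(K*\rho^\eps)\|_\infty\lesssim2^{-j}\|D_j\rho^\eps\|_\infty$ for $j\ge2$. Thus \eqref{H2} gives, for $t\le T_\eps$,
$$\|E^\eps(t)\|_{C^c}\lesssim1+\|f_0\|+\int_0^t\|E^\eps\|_{C^c}\,m_\eps\ud t' .$$
The left side is bounded for fixed $\eps$. By \eqref{H1} and Gronwall's lemma, it is bounded uniformly in $\eps$.

Along a subsequence, $T_\eps\to\bar T$, and $\rho^\eps\to\bar\rho$ as in Proposition \ref{compact}. For each $J$, $\Pi_JK*\rho^\eps$ converges in $C([0,T];\cE)$. For $t\le T_\eps$, the remainder $(K-\Pi_JK)*\rho^\eps$ is $O(2^{-cJ})$ in $L^1\cap L^\infty$. Hence
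$$E^\eps\to\bar E:=E_0+K*\bar\rho(t\wedge\bar T)\quad\text{in }C([0,T];\cE).$$
By \eqref{H1} and Fatou's lemma, $\bar\rho\in L^1(0,T;L^\infty)$. By Proposition \ref{weaklimit}, $\bar\rho$ solves \eqref{limit} on $[0,\bar T]$. Moreover,
\begin{equation}\label{alt}
\text{either }\|\bar E(\bar T)\|_\infty=M_0,\quad\text{or }T_\eps=T\text{ for all small $\eps$ in the subsequence.}
\end{equation}

\textbf{Step 2: existence and convergence.} By \eqref{alt}, $\bar T>0$. With Lemma \ref{unique}, this gives a unique maximal solution $\rho$ on an interval $[0,T^*)$.

Suppose that $T^*<\infty$ and that $\|E\|_\infty\le M_0-1$ on $[0,T^*)$. Apply Step 1 with $T>T^*$. Then $\bar T\le T^*$, and by uniqueness both alternatives in \eqref{alt} fail. This contradiction proves point 1.

If $T<T^*$, choose $M_0=1+\sup_{[0,T]}\|E\|_\infty$. Uniqueness excludes the first alternative for every subsequence. Hence $T_\eps=T$ for small $\eps$, and the whole family $(\rho^\eps,E^\eps)$ converges to $(\rho,E)$.

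\textbf{Step 3: strong convergence.} Let $V(t)=S_{\tau_t}/\la$ be the original velocity, and $X(t)=X_{\tau_t}$. Apply Lemma \ref{occupation} to the indicator of $\{r\la\le|s|\le1\}$, and use Proposition \ref{compact}. This gives
\begin{equation}\label{vtight}
\limsup_{\eps\to0}\int_0^T\PP(|V(t)|\ge r)\ud t\lesssim r^{-a}\qquad(r\ge1).
\end{equation}
Fix $r$ and $m>0$, and let $t'=t-m\eps^\alpha$. On the event $\{|V(t')|\le r\}$, $X(t)-X(t')\to0$ in probability. Since $\delta\to0$, Girsanov's theorem shows that the law of $V(t)$, given the past at $t'$, is within $o(1)$ in total variation of the field-free law after the microscopic time $m$. By Lemma \ref{coupling}, that law tends to $F$ as $m\to\infty$, uniformly for starting points $|v|\le r$.

Let $\phi(x)$ be a smooth mollifier. The function $(\phi*f^\eps)(t,x,\cdot)$ is the density of the measure $\EE[\phi(x-X(t));V(t)\in\cdot\,]$. Letting $\eps\to0$, $m\to\infty$ and $r\to\infty$, and using \eqref{vtight}, we get for each $x$
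$$\phi*f^\eps\to(\phi*\rho)F\quad\text{in }L^1((0,T)\times\RR^d_v).$$
By \eqref{H1} the mollifier can be removed, so $f^\eps\to\rho F$ in $L^1$ locally in $x$. Both functions are nonnegative and have total mass $T$, so the convergence is global. This proves point 2.

\textbf{Step 4: global solutions.} Case (b) follows at once from point 1.

In case (a), $\dv E\ge-C_0$ with $C_0=\|\dv E_0\|_\infty$. Solve \eqref{duh} with a mollified field. The maximum principle bounds the solution by $e^{\mu C_0t}\|\rho_0\|_\infty$. These solutions converge to $\rho$, so $\rho$ satisfies the same bound. Hence $E$ is bounded on bounded time intervals.

In case (c), take $T=1$, $M_0=\|E_0\|_\infty+1$ and $|\theta|\le1$. Let $B\ge\|\rho_0\|_\infty$. The limit depends only on $\rho_0$, so we may take $f_0=\rho_0F$. Step 1 and \eqref{H2} give $\|K^\circ*\rho^\eps\|_\infty\le C(B)$ on $[0,T_\eps]$. So $T_\eps=1$ if $|\theta|$ is small enough in terms of $B$.

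Next, \eqref{H1} and interpolation between $L^1$ and $C^c$ give $\int_0^1\|\rho\|_\infty\ud t\le C'+B/4$, with $C'$ independent of $B$. Choose $B\ge4C'$. Then $\|\rho(t_1)\|_\infty\le B$ for some $t_1\in[1/2,1]$. We restart from $t_1$ with the same $B$ and repeat.
\end{proof}

\end{document}
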